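\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithmic}
\usepackage{algorithm}
\usepackage{booktabs}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{construction}{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Regenerating codes achieving the optimal tradeoff between storage and repair bandwidth without a coordinator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Functional repair attains the cut-set tradeoff between storage and repair bandwidth, whereas exact repair in general does not. To survive an unbounded number of failures with certainty, however, the known general functional-repair constructions consult the state of every surviving node, including nodes that take no part in the repair. We show that this global knowledge is unnecessary. For all $(n,k,d)$, we construct deterministic codes that come arbitrarily close to every point of the cut-set curve, and in which a newcomer communicates only with an arbitrary set of $d$ helpers. There is no clock, no randomness and no state besides the stored bits, and a helper is never written to. The file remains recoverable after every sequence of repairs. Up to an arbitrarily small excess, each helper reads a fraction $1/(d-k+1)$ of its contents. The result extends to heterogeneous networks and to overlapping repairs. We also determine, for all $(n,k,d)$, the tradeoff among storage, bandwidth and disk reads when the packets that a helper reads for each failed node are fixed in advance. The codes have very large sub-packetization, so the results should be read as capacity theorems.
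\end{abstract}

\section{Introduction}

A distributed storage system must replace failed nodes for as long as its data is needed. In the regenerating-code model of Dimakis \emph{et al.}~\cite{DGWR}, each of $n$ nodes stores $\alpha$ packets, any $k$ nodes determine the file, and a newcomer downloads $\beta$ packets from each of $d\ge k$ helpers. The file then contains at most
\begin{equation}
B=\sum_{j=0}^{k-1}\min\{\alpha,(d-j)\beta\}
\label{eq:cutset}
\end{equation}
packets. This \emph{cut-set bound} defines a tradeoff curve running from the minimum-storage (MSR) point to the minimum-bandwidth (MBR) point.

Under \emph{exact repair}, the newcomer restores the lost packets. The code never changes, and a repair concerns only the newcomer and its helpers. This simplicity costs capacity. Tian~\cite{Tian14} showed that exact repair falls strictly short of~\eqref{eq:cutset}. The exact-repair tradeoff has recently been determined for $k=d$~\cite{Tian26} and for linear codes~\cite{Linear26}, where cascade codes~\cite{Cascade} are optimal.

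Under \emph{functional repair}, the newcomer may store something new, and~\eqref{eq:cutset} is attained. Random linear network coding~\cite{DGWR,Ho} does this with local operations, but each repair has a positive probability of going wrong, so over a fixed field the file is eventually lost. Wu~\cite{Wu} obtained zero error for an unbounded number of repairs, by choosing the coefficients of each repair in view of the encoding vectors of all surviving nodes. When $d<n-1$, some of those nodes are not contacted. Some party, which we call a \emph{coordinator}, must therefore keep track of the whole system. The need to distribute this changing state is a standard reason for preferring exact repair; see, for example, \cite{Hollmann,Mital}.

A further cost of repair is disk I/O. A repair is \emph{help-by-transfer} (HBT) if the helpers send exactly what they read. Functional HBT codes at the MSR point were studied in~\cite{HLS}, and Shah~\cite{Shah} showed that exact repair by transfer is impossible at the MBR point when $d<n-1$. Gao and Shum~\cite{GS1} used signal flow graphs and gammoids to attain the entire curve with HBT for $d=n-1$, deterministically and for unboundedly many repairs. They later treated $d<n-1$~\cite{GS2}, with helpers prescribed by the order in which all $n$ nodes last failed. That construction also maintains a global state.

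It is therefore natural to ask whether the advantage of functional repair comes from changing the code or from coordinating the changes. We prove that coordination contributes nothing to capacity. We call a code \emph{local} if it consists of fixed deterministic rules that see only the bits stored at the participants of a repair. Our results are the following.

\begin{itemize}
\item For all $(n,k,d)$ and arbitrary helper sets, local codes approach every point of the cut-set curve with zero error, for an unbounded number of repairs. Up to an arbitrarily small excess, a helper reads only a fraction $1/(d-k+1)$ of its contents (Theorem~\ref{thm:homog}).

\item More generally, local codes approach the min-cut of every storage network in which each helper set is able to decode the file (Theorem~\ref{thm:main}). Nodes and links may have different sizes, repairs may overlap, and a node presumed dead may return with old contents.

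\item For all $(n,k,d)$, we give a closed formula for the capacity as a function of storage, bandwidth and disk reads, when the packets read depend only on the helper and the failed node (Theorem~\ref{thm:io}). With such fixed read sets, HBT always retains a fraction $1-1/\mathrm{e}$ of~\eqref{eq:cutset}. It cannot reach the interior corner points attained in~\cite{GS1}.
\end{itemize}

Table~\ref{tab:compare} places the first result among earlier ones. To our knowledge, for $d<n-1$ no zero-error local code was previously known to go beyond the exact-repair tradeoff. Our codes approach the bound without meeting it exactly, and their sub-packetization is far too large for practical use.

\begin{table}[ht]
\centering
\caption{Comparison with Earlier Regenerating Codes}
\label{tab:compare}
\begin{tabular}{lllll}
\toprule
\textbf{Codes} & \textbf{Helpers} & \textbf{Tradeoff} & \textbf{Zero error} & \textbf{Uses state of non-helpers}\\
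\midrule
Exact repair \cite{Cascade} & any $d$ & smaller region & yes & no\\
Random coding \cite{DGWR} & any $d$ & cut-set & no & no\\
Wu \cite{Wu} & any $d$ & cut-set & yes & yes\\
Gao and Shum \cite{GS1} & $d=n-1$ & cut-set & yes & every survivor is a helper\\
Gao and Shum \cite{GS2} & prescribed & cut-set & yes & yes\\
This work & any $d$ & cut-set, within $\eps$ & yes & no\\
\bottomrule
\end{tabular}
\end{table}

The construction splits the file into many blocks. In each block, one fixed linear code handles all derivations of bounded depth. Depth is kept bounded by decoding and re-encoding a small fraction of the blocks at each repair. The difficulty is to select these blocks without any common notion of time, since a helper may be arbitrarily old and groups of nodes may repair one another in isolation. We select them with finitely many labels that never repeat along a short chain of repairs.

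Section~\ref{sec:problem} gives the model and the main theorems, and Section~\ref{sec:prereq} recalls what we need about linkings. Section~\ref{sec:graph} builds the linear code. Section~\ref{sec:reduction} reduces the construction to a combinatorial condition, which is established in Section~\ref{sec:refresh}. Section~\ref{sec:io} treats the homogeneous model and disk I/O, and Section~\ref{sec:conclusion} lists what remains open.

\section{Problem Formulation for Functional Repair without a Coordinator}
\label{sec:problem}

We write $[a]=\{1,\dots,a\}$. A \emph{packet} consists of $L$ bits, where $L$ is chosen by the code designer.

\begin{definition}[Storage network]
A \emph{storage network} consists of the following.
\begin{enumerate}
\item Nodes $i\in[n]$, with positive integer sizes $\alpha_i$.
\item A nonempty family of nonempty \emph{recovery sets} $K\subseteq[n]$.
\item A finite nonempty set of \emph{repair operations}. An operation $e$ has a failed node $f(e)$ and a helper set $D(e)\subseteq[n]\setminus\{f(e)\}$, which contains a recovery set.
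\item For each operation $e$ and each $i\in D(e)$, a nonempty \emph{read set} $R_{i,e}\subseteq[\alpha_i]$ and a positive integer bandwidth $\beta_{i,e}$.
\end{enumerate}
\end{definition}

In the \emph{homogeneous} network with $1\le k\le d<n$, all sizes equal $\alpha$ and all bandwidths equal $\beta$. Every $k$-set is a recovery set, and every node can be repaired from every $d$-set of other nodes. Taking $R_{i,e}=[\alpha_i]$ removes the constraint on reading.

\begin{definition}[Execution]
A \emph{version} is a bit string held at a node. Initially there is one live version at each node. Each step of an \emph{execution} either erases a live version or performs an operation $e$. In the latter case, it uses one live version at each node of $D(e)$ to create a new live version at $f(e)$. The versions used are the \emph{parents} of the new one. The execution has \emph{width} $w$ if at most $w$ versions are live at any time.
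\end{definition}

The usual process, in which a node fails and is then repaired, has width $n$. Larger widths allow old versions to linger beside their replacements. They also cover overlapping repairs: a repair takes effect when it finishes, and its parents are counted as live until then.

\begin{definition}[Local code]
A \emph{local code} consists of an encoder producing the initial versions, together with fixed deterministic rules of the following form. To perform an operation $e$:
\begin{enumerate}
\item each helper sends a prefix of its version, called its \emph{header};
\item the newcomer sends the helpers a \emph{request}, computed from $e$ and the headers;
\item each helper sends an answer, computed from $e$, the request and its own version;
\item the newcomer computes its version from $e$ and everything it has received.
\end{enumerate}
For each recovery set $K$ there is a decoder, whose only input is one version from each node of $K$. The code is \emph{valid for width $w$} if every decoder returns the file from any live versions at its nodes, for every file and at every time of every execution of width $w$.
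\end{definition}

Headers count toward storage, and both headers and requests count toward bandwidth. No rule has access to the time or to the failure history.

\begin{definition}[Cut]
A \emph{sweep} is a possibly empty sequence of operations $e_1,\dots,e_M$ whose failed nodes $f_1,\dots,f_M$ are distinct. Its \emph{links} are the pairs $(i,e_j)$ with $i\in D(e_j)\setminus\{f_1,\dots,f_{j-1}\}$. A \emph{cut} consists of a sweep, a recovery set $K$, and sets $Z_i\subseteq[\alpha_i]$ for $i\in[n]$, such that $Z_i=[\alpha_i]$ for all $i\in K\setminus\{f_1,\dots,f_M\}$. Its \emph{value} is
\begin{equation}
\sum_{i=1}^n|Z_i|+\sum_{\substack{\text{links }(i,e)\\ R_{i,e}\not\subseteq Z_i}}\beta_{i,e}.
\label{eq:value}
\end{equation}
We denote the minimum value of a cut by $\mu$. It is a positive integer.
\end{definition}

This is the usual cut of an information flow graph~\cite{DGWR,Ernvall}, refined to account for read sets. It gives the usual converse, which we state with some slack.

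\begin{lemma}
\label{lem:converse}
Let $\eps\ge0$. Suppose that node $i$ stores $\alpha_i$ packets and $\eps L$ further bits. Suppose that, in operation $e$, helper $i$ sends
\begin{enumerate}
\item $\beta_{i,e}L$ bits that depend on its packets only through those indexed by $R_{i,e}$, and
\item $\eps L$ bits that may depend on all its contents.
\end{enumerate}
If the file is always recoverable, then it has at most $(\mu+(n+n^2)\eps)L$ bits. This holds even if all rules may depend on the entire failure history.
\end{lemma}

\begin{proof}
Fix a cut of value $\mu$, and fail and repair the nodes of its sweep in order. Record the packets $Z_i$ and the further bits of every initial version. Record also the messages of the first kind on the links counted in~\eqref{eq:value}, and the messages of the second kind on all links. There are at most $n^2$ links, so the record has at most the stated length.

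By induction on $j$, the record determines the whole exchange in $e_j$, and hence the new version at $f_j$. Indeed, each helper is an earlier newcomer, or has the relevant packets recorded, or has its message recorded. The record thus determines all final versions in $K$, and therefore the file.
\end{proof}

Our main theorem matches this bound with a local code.

\begin{theorem}
\label{thm:main}
For every storage network, every $w\ge n$ and every $\eps>0$, there exist $L$ and a local code valid for width $w$ with the following properties.
\begin{enumerate}
\item The file has $\mu L$ bits, and node $i$ stores $\alpha_i$ packets and at most $\eps L$ further bits.
\item In operation $e$, helper $i$ exchanges at most $(\beta_{i,e}+\eps)L$ bits with the newcomer, and reads at most $\eps L$ bits outside the packets indexed by $R_{i,e}$.
\item If $\beta_{i,e}=|R_{i,e}|$, then helper $i$ sends exactly the bits that it reads.
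\end{enumerate}
\end{theorem}

Thus $\mu$ is the capacity of the network, with or without a coordinator. For the homogeneous network we obtain the following.

\begin{theorem}
\label{thm:homog}
Let $1\le k\le d<n\le w$, let $\alpha,\beta$ be positive integers, and let $B$ be given by~\eqref{eq:cutset}. For every $\eps>0$ there exist $L$ and a local code, valid for width $w$, that stores a file of $BL$ bits. Any $k$ nodes recover the file and any $d$ nodes can serve as helpers. Each node stores at most $(\alpha+\eps)L$ bits. Each helper exchanges at most $(\beta+\eps)L$ bits with the newcomer and reads at most
\[
\Bigl(\frac{\alpha}{d-k+1}+\eps\Bigr)L
\]
bits.
\end{theorem}

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:graph}--\ref{sec:refresh}, and Theorem~\ref{thm:homog} in Section~\ref{sec:io}.

\begin{example}
Let $k=d=3$, $\alpha=2$, $\beta=1$ and $n\ge4$. An exact-repair code stores at most $(4\alpha+6\beta)/3=14/3$ packets~\cite{Tian14}. Local codes approach $B=5$ packets for every $n$.
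\end{example}

\section{Prerequisites on Linkings and Gammoids}
\label{sec:prereq}

Let $G$ be a finite acyclic directed graph with $\mu$ distinguished \emph{sources}, which have no incoming edges. Suppose that every edge carries a coefficient from a field $\FF_q$. The \emph{global encoding vectors} of the sources are the unit vectors of $\FF_q^\mu$. The vector of any other vertex is the sum of the vectors of its in-neighbors, weighted by the edge coefficients.

A vertex set $Z$ \emph{separates} a vertex set $X$ from the sources if every path from a source to $X$ has a vertex in $Z$. The following is the standard representation theorem for gammoids~\cite{Mason,Lindstrom}, in the form we need.

\begin{lemma}
\label{lem:gammoid}
There are a finite field $\FF_q$ of characteristic two and edge coefficients with the following property. Whenever $X$ cannot be separated from the sources by fewer than $\mu$ vertices, the global encoding vectors of $X$ span $\FF_q^\mu$.
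\end{lemma}

\begin{proof}
By Menger's theorem, such a set $X$ is reached by $\mu$ vertex-disjoint paths from the sources. Regard the coefficients as indeterminates over $\FF_2$. By Lindstr\"om's lemma~\cite{Lindstrom}, the determinant of the vectors at the $\mu$ endpoints is a sum over the systems of vertex-disjoint paths from the sources to these endpoints. Each system contributes the product of its edge coefficients. Different systems have different edge sets, so the determinant is a nonzero polynomial.

Multiply these polynomials over all such sets $X$. The product is nonzero at some point over $\FF_q$ once $q$ exceeds its degree.
\end{proof}

\section{A Universal Signal Flow Graph}
\label{sec:graph}

As in~\cite{GS1}, we describe the linear part of the code by a signal flow graph. The graph there follows a single failure sequence. Ours contains all derivations of bounded depth at once.

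\begin{definition}[Recipe]
Each node $i$ has one \emph{root recipe} $\langle i\rangle$, of height $0$. If $e$ is an operation and $\tau_i$ is a recipe at node $i$ for each $i\in D(e)$, then
\[
\sigma=\bigl(e,(\tau_i)_{i\in D(e)}\bigr)
\]
is a recipe at node $f(e)$. Its \emph{ingredients} are the $\tau_i$, and its height is one more than their largest height.
\end{definition}

Fix $H\ge1$, and let $\mathcal T$ be the finite set of recipes of height less than $H$. The graph $G_H$ has $\mu$ sources. For each $\tau\in\mathcal T$ at a node $i$, it has
\begin{itemize}
\item \emph{storage vertices} $(\tau,y)$ for $y\in[\alpha_i]$, and
\item \emph{message vertices} $(\tau,e,z)$ for each operation $e$ with $i\in D(e)$ and each $z\in[\beta_{i,e}]$.
\end{itemize}
There are three kinds of edges. Every source is joined to every storage vertex of every root recipe. The vertex $(\tau,y)$ is joined to $(\tau,e,z)$ whenever $y\in R_{i,e}$. Finally, for $\sigma=(e,(\tau_i))\in\mathcal T$, every message vertex $(\tau_i,e,z)$ is joined to every storage vertex of $\sigma$. The graph is acyclic, because height increases along edges of the last kind.

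The recipes in the next theorem are arbitrary. In particular, they need not come from the same execution.

\begin{theorem}
\label{thm:universal}
Let $K$ be a recovery set, and let $\tau_i\in\mathcal T$ be a recipe at node $i$ for each $i\in K$. The storage vertices of these recipes cannot be separated from the sources by fewer than $\mu$ vertices.
\end{theorem}

\begin{proof}
Suppose that $Z$ separates them and $|Z|<\mu$. Call a vertex \emph{lit} if it is the end of a path from a source that has no vertex in $Z$. All storage vertices of a recipe have the same in-neighbors. Call the recipe \emph{dark} if none of these in-neighbors is lit. Some source lies outside $Z$, so no root recipe is dark. If a recipe is not dark, then each of its storage vertices is lit or belongs to $Z$.

We extract a cut from $Z$. At each node that has a dark recipe, choose a dark recipe of least height. List the chosen recipes as $\sigma_1,\dots,\sigma_M$ in nondecreasing order of height, and let $e_j$ be the operation of $\sigma_j$. These operations form a sweep, with failed nodes $f_1,\dots,f_M$. Define
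\[
Z_i=\{y:(\tau,y)\in Z\text{ for some recipe }\tau\text{ at node }i\}.
\]
If $i\in K\setminus\{f_1,\dots,f_M\}$, then $\tau_i$ is not dark. Its storage vertices are not lit, so they all lie in $Z$, and $Z_i=[\alpha_i]$. Hence we have a cut. Moreover, $\sum_i|Z_i|$ is at most the number of storage vertices in $Z$.

Consider a link $(i,e_j)$ with $R_{i,e_j}\not\subseteq Z_i$, and let $\tau$ be the ingredient of $\sigma_j$ at node $i$. Its height is smaller than that of $\sigma_j$. If it were dark, then $i$ would be among $f_1,\dots,f_{j-1}$, contrary to the definition of a link. So $\tau$ is not dark, and $(\tau,y)$ is lit for any $y\in R_{i,e_j}\setminus Z_i$. Since $\sigma_j$ is dark, all $\beta_{i,e_j}$ message vertices $(\tau,e_j,z)$ must lie in $Z$.

Different links give different message vertices. The cut therefore has value at most $|Z|<\mu$, a contradiction.
\end{proof}

We fix a field $\FF_q$, with $q=2^\nu$, and coefficients on $G_H$ as in Lemma~\ref{lem:gammoid}. A \emph{symbol} is a vector in $\FF_q^N$, where $N$ will be chosen later, and a \emph{block} is a list of $\mu$ symbols. A block determines one symbol at each vertex of $G_H$ through the global encoding vectors. The symbols at the storage vertices of $\tau$ are the \emph{contents of $\tau$} for that block.

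\begin{coro}
\label{cor:decode}
A block can be computed from any recipes in $\mathcal T$, one at each node of a recovery set, together with their contents.
\end{coro}

\section{From Local Codes to a Refresh Condition}
\label{sec:reduction}

An ordinary repair of a block increases the height of its recipe. The newcomer can instead \emph{refresh} the block, by downloading it in full, decoding it, and storing the contents of a root recipe. We need a local rule that keeps all heights bounded while refreshing only a small fraction of the blocks at each repair.

Let $\Delta=\max_e|D(e)|$. A \emph{labeling rule} is a finite set $\Lambda$ together with a map $\phi:\Lambda^\Delta\to\Lambda$. It assigns a label $\lambda(u)$ to every version $u$, as follows. The initial versions receive a fixed label. A new version receives the value of $\phi$ at the labels of its parents, listed in the order of their nodes, with the last one repeated to fill all $\Delta$ arguments.

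For an integer $p\ge2$, let $\Omega$ be the set of all functions $x:\Lambda\to[p]$. A version $u$ is \emph{marked by $x$} if $x(\lambda(u))=1$. A \emph{chain of length $H$ from $u$} is a sequence $u=u_1,u_2,\dots,u_H$ in which each $u_{j+1}$ is a parent of $u_j$.

\begin{theorem}[Refresh condition]
\label{thm:refresh}
For all $\Delta$, $w$ and $p$, there exist an integer $H$ and a labeling rule with the following property. For every execution of width $w$ and every version $u$, at most $|\Omega|/p$ functions $x\in\Omega$ admit a chain of length $H$ from $u$ in which no version is marked by $x$.
\end{theorem}

The proof is deferred to Section~\ref{sec:refresh}. We first derive the main theorem from it.

\begin{construction}
Choose $p\ge2$ with $2\max_i\alpha_i/p\le\eps/2$. Take $H$ and $(\Lambda,\phi)$ from Theorem~\ref{thm:refresh}, and form the code on $G_H$. The file consists of one block for each $x\in\Omega$. It thus has $\mu L$ bits, where $L=|\Omega|\nu N$.

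The header of a version at node $i$ holds its label and, for each $x\in\Omega$, a recipe $\tau_{i,x}\in\mathcal T$ at node $i$. The rest of the version holds the contents of $\tau_{i,x}$ for block $x$, for every $x$. Its $y$-th packet consists of the $y$-th stored symbol of every block. Initially all recipes are root recipes. Repairs follow Algorithm~\ref{alg:repair}.
\end{construction}

\begin{algorithm}[ht]
\caption{Local repair by an operation $e$}
\label{alg:repair}
\begin{algorithmic}[1]
\STATE Each helper $i\in D(e)$ sends its header.
\STATE The newcomer computes its label $\lambda$ and, for each $x\in\Omega$, the recipe $\sigma_x=(e,(\tau_{i,x})_{i\in D(e)})$.
\STATE The newcomer sends the request $X=\{x\in\Omega: x(\lambda)=1\text{ or }\sigma_x\text{ has height }H\}$.
\FOR{each $x\in\Omega$}
\IF{$x\in X$}
\STATE Each helper sends all its symbols of block $x$.
\STATE The newcomer decodes block $x$, and stores the recipe $\langle f(e)\rangle$ and its contents.
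\ELSE
\STATE Each helper $i$ reads its symbols of block $x$ indexed by $R_{i,e}$, and sends the symbols at the message vertices $(\tau_{i,x},e,z)$.
\STATE The newcomer stores the recipe $\sigma_x$ and its contents.
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that, in every version and every block, the recorded recipe belongs to $\mathcal T$ and the stored symbols are its contents. This holds initially. Suppose that it holds for the parents in a repair, so that every $\sigma_x$ has height at most $H$.

If $x\notin X$, then $\sigma_x\in\mathcal T$. The newcomer receives the symbols at all in-neighbors of the storage vertices of $\sigma_x$, so it can compute their contents. If $x\in X$, it can decode block $x$ by Corollary~\ref{cor:decode}, since $D(e)$ contains a recovery set. This proves the claim. The same corollary shows that a data collector can decode every block from the versions at any recovery set.

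We next bound $|X|$. Let $u$ be the new version. Exactly $|\Omega|/p$ functions mark $u$. Suppose that $x\in X$ does not mark $u$. Then $\sigma_x$ has height $H$, so some parent of $u$ has a recipe of height $H-1$ in block $x$.

A version whose recipe in block $x$ has positive height was created by a repair that did not refresh that block. It is therefore not marked by $x$, and it has a parent whose recipe in block $x$ has height one less. Following such parents through the heights $H-1,\dots,1$ gives a chain of length $H$ from $u$ with no version marked by $x$. Labels do not depend on the blocks or on the file, so Theorem~\ref{thm:refresh} applies and yields
\[
|X|\le 2|\Omega|/p.
\]

The refreshed blocks thus cost helper $i$ at most $2\alpha_iL/p\le\eps L/2$ bits, in reading and in transmission. For the other blocks, it reads only within $R_{i,e}$ and sends at most $\beta_{i,e}L$ bits. The lengths of the header and the request do not depend on $N$. We choose $N$ so large that their sum is at most $\eps L/2$. This gives the first two properties.

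If $\beta_{i,e}=|R_{i,e}|$, the helper can send the symbols it reads without combining them. The newcomer knows $\tau_{i,x}$ and computes the message symbols itself. This gives the third property.
\end{proof}

\section{Proof of Theorem~\ref{thm:refresh}}
\label{sec:refresh}

We first construct labels that do not repeat along short chains. We then show that, under bounded width, a random set of labels is likely to meet every long chain from a given version.

\subsection{Labels without short cycles}

The \emph{label graph} of a labeling rule has vertex set $\Lambda$. For every tuple $(\lambda_1,\dots,\lambda_\Delta)$ and every slot $s\in[\Delta]$, it has an edge from $\lambda_s$ to $\phi(\lambda_1,\dots,\lambda_\Delta)$.

The next lemma says that there are finite directed graphs of large girth in which every $\Delta$ vertices have a common out-neighbor. This is due to Anbalagan \emph{et al.}~\cite{AHLNVW}, who deduced it from a theorem of Haight~\cite{Haight}. We include a short direct proof. The labels play a role similar to that of bounded time-stamps~\cite{IL}.

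\begin{lemma}
\label{lem:labels}
For all $\Delta\ge1$ and $\gamma\ge0$, there is a labeling rule whose label graph has no closed walk of length between $1$ and $\gamma$.
\end{lemma}

\begin{proof}
For $\gamma=0$, a single label suffices. Let $\gamma\ge1$, and suppose that $(\Lambda,\phi)$ has no closed walk of positive length less than $\gamma$. A \emph{pattern} is a sequence
\[
P=(\lambda_0,s_0,\dots,\lambda_{\gamma-1},s_{\gamma-1})
\]
of distinct labels $\lambda_j$ and arbitrary slots $s_j$, with indices taken modulo $\gamma$.

A new label consists of an old label and one bit for each pattern. The new map applies $\phi$ to the old labels. If the resulting old label is $\lambda_{j+1}$ for some $j$, then the $P$-bit of the output is copied from the argument in slot $s_j$, and is flipped when $j=0$. Otherwise the $P$-bit is $0$. This is well defined because the labels of $P$ are distinct.

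A closed walk in the new label graph projects to one in the old graph, so its length is at least $\gamma$. Suppose that its length is exactly $\gamma$. The projected labels are then distinct, since a repetition would give a shorter closed walk. Together with the slots of the edges, they form a pattern $P$. Along the walk, the $P$-bit is copied at every step and flipped exactly once. It cannot return to its starting value, a contradiction.
\end{proof}

\subsection{Random marks meet all long chains}

Throughout this subsection, $\Delta$ and $p$ are fixed, and each label is marked independently with probability $1/p$. The first lemma uses the sunflower argument of Erd\H{o}s and Rado~\cite{ER}.

\begin{lemma}
\label{lem:sdr}
For every $w\ge0$ and $\delta>0$ there is a positive integer $J=J(w,\delta)$ with the following property. For any sets of labels $A_1,\dots,A_J$, each of size at most $w$, the probability that there are distinct unmarked labels $\lambda_j\in A_j$, $j\in[J]$, is at most $\delta$.
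\end{lemma}

\begin{proof}
If some $A_j$ is empty, the probability is zero, so we may take $J(0,\delta)=1$. For $w\ge1$, choose $s\ge1$ with $(1-p^{-w})^s\le\delta$, and put
\[
J=sw\cdot J\bigl(w-1,\delta/(sw)\bigr).
\]
Assume that all the sets are nonempty. If $s$ of them are pairwise disjoint, then with probability at least $1-\delta$ one of these is entirely marked, and we are done.

Otherwise, let $Q$ be the union of a maximal pairwise disjoint subfamily. Then $|Q|<sw$, and $Q$ meets every $A_j$. Divide $[J]$ into $sw$ equal groups. Distinct representatives $\lambda_j$ lie in $Q$ for fewer than $sw$ indices, so in some group they all avoid $Q$. In that group they are distinct unmarked representatives of the sets $A_j\setminus Q$, which have size at most $w-1$. The induction hypothesis and a union bound over the groups complete the proof.
\end{proof}

\begin{definition}[History graph]
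A \emph{history graph of width $w$} is a finite directed graph in which every vertex $v$ has a nonempty integer interval $I(v)=[v^-,v^+]$, subject to three conditions.
\begin{enumerate}
\item Every integer lies in at most $w$ of the intervals.
\item Every vertex has at most $\Delta$ in-neighbors, called its parents.
\item If $v$ is a parent of $u$, then $v^-<u^-\le v^+$.
\end{enumerate}
An assignment of labels to the vertices is \emph{$H$-proper} if the labels on every chain of length at most $H$ are distinct.
\end{definition}

\begin{lemma}
\label{lem:percolation}
For every $w\ge0$ and $\delta>0$ there is a positive integer $H=H(w,\delta)$ with the following property. In every history graph of width $w$ with an $H$-proper labeling, and for every vertex $u$, the probability that some chain of length $H$ from $u$ has no marked label is at most $\delta$.
\end{lemma}

\begin{proof}
We use induction on $w$. A graph of width $0$ has no vertices, so we take $H(0,\delta)=1$. For $w\ge1$, put
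\[
J=J(w,\delta/2),\qquad H'=H\Bigl(w-1,\frac{\delta}{2Jw\Delta}\Bigr),\qquad H=Jw(H'+1).
\]

\textbf{Choosing $J$ disjoint cross-sections.} Let $t_1=u^-$. Given $t_j$, define
\[
C_j=\{v:t_j\in I(v)\}.
\]
Put $t_{j+1}=\min_{v\in C_j}v^--1$ if $C_j$ is nonempty, and $t_{j+1}=t_j-1$ otherwise. The $t_j$ are strictly decreasing, and every $v\in C_j$ has $v^->t_{j+1}$. Hence $C_1,\dots,C_J$ are pairwise disjoint. Each has size at most $w$, and $u\in C_1$. Let $C$ be their union.

\textbf{The vertices in between have smaller width.} Let $G'$ be the subgraph induced by the vertices $v\notin C$ with $t_J<v^-\le t_1$. For such a vertex, choose $j<J$ with $t_{j+1}<v^-\le t_j$. Since $v\notin C_j$, its interval lies strictly between $t_{j+1}$ and $t_j$. In particular $t_j-t_{j+1}\ge2$, so $C_j$ is nonempty. The interval of the earliest member of $C_j$ contains $[t_{j+1}+1,t_j]$, and hence contains $I(v)$.

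Thus every integer covered by an interval of $G'$ is also covered by the interval of a vertex outside $G'$. It follows that $G'$ is a history graph of width $w-1$.

\textbf{Bounding the probability.} Consider a chain of length $H$ from $u$ with no marked label. There are two cases.

\begin{itemize}
\item Some vertex $v$ of the chain has $v^-\le t_J$. For $2\le j\le J$, let $v_j$ be the first vertex of the chain with $v_j^-\le t_j$. The preceding vertex $v'$ satisfies $t_j<(v')^-\le v_j^+$, so $v_j\in C_j$. Put $v_1=u$. The vertices $v_1,\dots,v_J$ are distinct, since the $C_j$ are disjoint, and so their labels are distinct. These labels are unmarked representatives of the label sets of $C_1,\dots,C_J$. By Lemma~\ref{lem:sdr}, such a chain exists with probability at most $\delta/2$.

\item Every vertex $v$ of the chain has $v^->t_J$. Then every vertex of the chain lies in $C$ or in $G'$. The chain starts in $C$, and $|C|\le Jw$. At least $JwH'$ of its vertices therefore lie in $G'$, and they form at most $Jw$ consecutive runs. Some run has length at least $H'$, and it begins at a parent of a vertex of $C$. There are at most $Jw\Delta$ such parents, and they do not depend on the marks. By the induction hypothesis in $G'$ and a union bound, such a chain exists with probability at most $\delta/2$.
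\end{itemize}
Adding the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refresh}]
Let $H=H(w,1/p)$, and take the labeling rule of Lemma~\ref{lem:labels} with $\gamma=H$. Stop the execution at the creation of $u$. Let $I(v)$ be the set of times $t$ such that $v$ is live after step $t$, with $t=0$ denoting the initial state. The parents of a version are created before it, and are still live immediately after its creation. The versions therefore form a history graph of width $w$.

The labels on a chain, read backward, form a walk in the label graph, so the labeling is $H$-proper. A uniformly chosen $x\in\Omega$ marks the labels independently with probability $1/p$. The theorem now follows from Lemma~\ref{lem:percolation}.
\end{proof}

\begin{remark}
The depth of a graph that can be pebbled in small space is reduced by deleting few vertices; this is known from work on depth-robust graphs~\cite{ABP}. That argument sees the whole graph and bounds the deletions on average. Here the decisions are made online from finitely many labels, and the cost is bounded at every repair.
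\end{remark}

\section{The Homogeneous Network and Disk I/O Cost}
\label{sec:io}

We now consider the homogeneous network, and put $r=d-k+1$. We use \emph{fixed read sets} $R_{i,f}$, which depend only on the helper $i$ and the failed node $f$. They are \emph{symmetric with coverage $c$} if
\[
\Bigl|\bigcup_{f\in U}R_{i,f}\Bigr|=c(|U|)\qquad\text{for all }i\text{ and all }U\subseteq[n]\setminus\{i\}.
\]
The size of a union is monotone and submodular, so $c$ is nondecreasing and concave, with $c(0)=0$. The same is then true of
\[
g(j)=\min\{j\beta,c(j)\}.
\]
For $0\le m\le k$, define
\begin{equation}
\Phi_c(m)=(k-m)\alpha+r\,g(m)+\sum_{j=1}^{m-1}g(j).
\label{eq:Phi}
\end{equation}

\begin{lemma}
\label{lem:symmetric}
Symmetric read sets with coverage $c$ give $\mu\ge\min_{0\le m\le k}\Phi_c(m)$.
\end{lemma}

\begin{proof}
Take a cut, let $F=\{f_1,\dots,f_M\}$, and put $m=|K\cap F|$. The $k-m$ nodes of $K\setminus F$ contribute $\alpha$ each to~\eqref{eq:value}. For any other node $i$, let $U_i$ be the set of nodes $f_j$ with $j\le m$ for which $(i,e_j)$ is a link.

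If exactly $t$ members $f$ of $U_i$ satisfy $R_{i,f}\subseteq Z_i$, then node $i$ and its links contribute at least $c(t)+(|U_i|-t)\beta$. This expression is concave in $t$, so it is minimized at $t=0$ or $t=|U_i|$. The contribution is therefore at least $g(|U_i|)$. When $U_i$ is listed in sweep order, $f_j$ occupies one of the first $j$ places. Concavity then gives
\[
g(|U_i|)\ge\sum_{f_j\in U_i}\bigl(g(j)-g(j-1)\bigr).
\]

The operation $e_j$ has at least $d-(j-1)-(k-m)=r+m-j$ links from nodes outside $K\setminus F$. The value of the cut is thus at least
\[
(k-m)\alpha+\sum_{j=1}^m(r+m-j)\bigl(g(j)-g(j-1)\bigr)=\Phi_c(m).\qedhere
\]
\end{proof}

\subsection{Attaining the cut-set bound}

The read sets in the next proof follow the digit pattern familiar from optimal-access MSR codes~\cite{Zigzag}.

\begin{proof}[Proof of Theorem~\ref{thm:homog}]
Dividing each packet into $r^{n-1}$ parts, we may assume that $r^{n-1}$ divides $\alpha$. Distribute the packets of node $i$ evenly among the vectors $z\in[r]^{[n]\setminus\{i\}}$. Let $R_{i,f}$ consist of the packets whose vector has $z_f=1$. These read sets have size $\alpha/r$, and are symmetric with coverage
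\[
c(j)=\alpha\bigl(1-(1-1/r)^j\bigr).
\]
By Theorem~\ref{thm:main} and Lemma~\ref{lem:symmetric}, it suffices to prove that $\Phi_c(m)\ge B$ for all $m$. We use induction on $m$, starting from $\Phi_c(0)=k\alpha\ge B$.

Suppose first that $g(m)=m\beta$. By concavity, $g(j)=j\beta$ for all $j\le m$. Hence
\begin{equation}
\Phi_c(m)=(k-m)\alpha+\sum_{j=0}^{m-1}(r+j)\beta\ \ge\ \sum_{j=0}^{k-1}\min\{\alpha,(r+j)\beta\}=B.
\label{eq:linear}
\end{equation}
Otherwise $g(m)=c(m)$, and
\[
\alpha-g(m)=(1-1/r)\bigl(\alpha-c(m-1)\bigr)\le(1-1/r)\bigl(\alpha-g(m-1)\bigr).
\]
It follows from~\eqref{eq:Phi} that
\[
\Phi_c(m)-\Phi_c(m-1)=(r-1)\bigl(\alpha-g(m-1)\bigr)-r\bigl(\alpha-g(m)\bigr)\ge0.\qedhere
\]
\end{proof}

At the MSR point we have $\alpha/r=\beta$, so this code is help-by-transfer. If $d\ge2k-2$, a helper reads at most $(2\beta+\eps)L$ bits everywhere on the curve, since $\alpha\le d\beta$ there.

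\subsection{The tradeoff with fixed read sets}

Now suppose that a helper may read only $\rho$ packets, where $\beta\le\rho\le\alpha$. For integers $0\le j,s\le n-1$, let
\[
\pi_j(s)=1-\binom{n-1-s}{j}\Big/\binom{n-1}{j}.
\]
This is the probability that a random $j$-subset of an $(n-1)$-set meets a given $s$-subset. Extend $\pi_j$ to real $s$ by linear interpolation. It is nondecreasing and concave, because $\binom{t}{j}$ is nondecreasing and convex in the nonnegative integer $t$. Define
\begin{equation}
c_\rho(j)=\alpha\,\pi_j\Bigl(\frac{(n-1)\rho}{\alpha}\Bigr),\qquad
C(\alpha,\beta,\rho)=\min_{0\le m\le k}\Phi_{c_\rho}(m).
\label{eq:capacity}
\end{equation}

\begin{theorem}
\label{thm:io}
Every choice of fixed read sets of size at most $\rho$ has $\mu\le C(\alpha,\beta,\rho)$. After $\alpha$, $\beta$ and $\rho$ are multiplied by a suitable positive integer, some choice attains equality.
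\end{theorem}

By Lemma~\ref{lem:converse} and Theorem~\ref{thm:main}, $C(\alpha,\beta,\rho)$ is therefore the capacity for fixed read sets, up to an arbitrarily small excess, with or without a coordinator.

\begin{proof}
\textbf{Upper bound.} Fix a node $i$. For each packet $y$, let $s_y$ be the number of nodes $f$ with $y\in R_{i,f}$, so that $\sum_y s_y\le(n-1)\rho$. For a uniformly random $j$-subset $U$ of $[n]\setminus\{i\}$, concavity and monotonicity give
\begin{equation}
\mathbb E\,\Bigl|\bigcup_{f\in U}R_{i,f}\Bigr|=\sum_{y}\pi_j(s_y)\le c_\rho(j).
\label{eq:jensen}
\end{equation}

Fix $m$, and choose distinct nodes $i_1,\dots,i_{d+1}$ uniformly at random. Let the sweep repair $i_1,\dots,i_m$ in order, each from the other $d$ chosen nodes, and put $K=\{i_1,\dots,i_k\}$. Take $Z_{i_a}=[\alpha]$ for $m<a\le k$, and $Z_i=\emptyset$ for the nodes not chosen.

Any remaining node $i_a$ has links to the repairs of $i_1,\dots,i_j$, where $j=a-1$ if $a\le m$, and $j=m$ if $a>k$. Given $i_a$, these nodes form a uniformly random $j$-set. Let $Z_{i_a}$ be the union of the corresponding read sets if $c_\rho(j)\le j\beta$, and let it be empty otherwise. By~\eqref{eq:jensen}, the expected contribution of $i_a$ is at most $\min\{j\beta,c_\rho(j)\}$. The expected value of the cut is thus at most $\Phi_{c_\rho}(m)$.

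\textbf{Equality.} Write $(n-1)\rho/\alpha=s+\theta$, where $s$ is an integer and $0\le\theta<1$. After scaling, we can distribute $(1-\theta)\alpha$ packets of node $i$ evenly among the $s$-subsets of $[n]\setminus\{i\}$, and the other $\theta\alpha$ packets evenly among the $(s+1)$-subsets. This is the access pattern of layered codes~\cite{Layered}. Let $R_{i,f}$ consist of the packets whose subset contains $f$. These read sets are symmetric with coverage $c_\rho$, and have size $c_\rho(1)=\rho$. Lemma~\ref{lem:symmetric} completes the proof.
\end{proof}

The case $\rho=\beta$ is help-by-transfer.

\begin{coro}
\label{cor:hbt}
For all $1\le k\le d<n$ and $\beta\le\alpha$, we have $C(\alpha,\beta,\beta)\ge(1-1/\mathrm{e})B$. If $d=n-1$ and $\alpha=(n-\ell)\beta$ for an integer $\ell$ with $2\le\ell\le k-1$, then $C(\alpha,\beta,\beta)<B$.
\end{coro}

\begin{proof}
After scaling, there are read sets in which a uniformly chosen packet belongs to the sets $R_{i,f}$ independently, each with probability $\beta/\alpha$. Applying~\eqref{eq:jensen} to them gives
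\[
c_\beta(j)\ge\alpha\bigl(1-(1-\beta/\alpha)^j\bigr)\ge(1-1/\mathrm{e})\min\{j\beta,\alpha\}.
\]
The function $\min\{j\beta,\alpha\}$ is at least the function $g$ in the proof of Theorem~\ref{thm:homog}, for which~\eqref{eq:Phi} is at least $B$. Since~\eqref{eq:Phi} is nondecreasing in $g$, the first assertion follows.

For the second, we have $(n-1)\beta/\alpha>1$. In the optimal read sets, some packet is therefore read for two different failed nodes, so $c_\beta(2)<2\beta$. By concavity, $c_\beta(m)<m\beta$ for $m=k-\ell+1\ge2$. For this $m$ we have $(r+m-1)\beta=\alpha$, so the inequality in~\eqref{eq:linear} is an equality. Hence $\Phi_{c_\beta}(m)<B$.
\end{proof}

\begin{example}
For $(n,k,d)=(4,3,3)$, $\alpha=2$ and $\beta=\rho=1$, the values of $c_\rho(1),c_\rho(2),c_\rho(3)$ are $1,5/3,2$. The values of $\Phi_{c_\rho}(0),\dots,\Phi_{c_\rho}(3)$ are $6,5,14/3,14/3$, so $C=14/3$. The HBT code of~\cite{GS1} stores $5$ packets at this point. Its use of the failure history to decide which packet is read is therefore essential.
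\end{example}

\section{Conclusion}
\label{sec:conclusion}

We have shown that the cut-set tradeoff can be approached with zero error, for an unbounded number of repairs, by fixed rules involving only a newcomer and its helpers. The proof combines one linear code for all derivations of bounded depth with a finite labeling rule that keeps the depth bounded at a small cost per repair. The same method gives the capacity of heterogeneous networks, and the tradeoff among storage, bandwidth and disk I/O for fixed read sets.

Several questions are not settled here. The number of labels in Lemma~\ref{lem:labels} grows as a tower of exponentials, and it would be valuable to have local codes of moderate size. Our repair uses one request from the newcomer, and we do not know whether the same capacity is achievable when the helpers must answer without it. Refreshing requires each helper set to contain a recovery set, which excludes the case $d<k$. Finally, for arbitrary helper sets with $d<n-1$, we have not determined the disk I/O tradeoff when the read sets may depend on the helper set or on the history.

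\end{document}
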